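\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\bP}{\mathbf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
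\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Thomason's completion theorem with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant $K$-theory, completion theorem, torsors, $C_1$-fields}
\subjclass[2020]{Primary 19E08, Secondary 19L47, 20G15}
\maketitle

\begin{quote}\emph{Abstract.}
Let $G$ be a linear algebraic group over a perfect field. We show that the derived completion of $G$-equivariant $K'$-theory agrees with the $K'$-theory of the bar construction, for every action of $G$, if and only if $G$ is connected. The integral statement was previously known for special groups. It also holds for all connected reductive groups over any field. For disconnected groups, we find exactly which primes must be inverted, and we prove the Bott-inverted statement with no assumption on roots of unity. Over an arbitrary field, a uniform version of the integral theorem holds precisely when $G$ has no nontrivial torsors over $C_1$-fields.
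\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
The theorem of Atiyah and Segal \cite{AS} identifies the completion of equivariant topological $K$-theory at the augmentation ideal with the $K$-theory of the homotopy orbit space. In algebraic geometry, this space has two inequivalent models: the Borel construction of Totaro and Morel--Voevodsky, and the simplicial bar construction.

For the Borel construction, the completion theorem is known for all linear algebraic groups. This is due to Krishna and Nath \cite[Thm.~1.4]{KN}, following work of Krishna \cite{Kr}, Tabuada--Van den Bergh \cite{TV} and Carlsson--Joshua \cite{CJ}. Elmanto, Kubrak and Sosnilo \cite{EKS} have since treated singular stacks with nice stabilizers in characteristic zero, with a right Kan extension as the target. Much less is known integrally about the bar construction, which is the model in Thomason's original question. It is the subject of this paper.

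\subsection{The integral completion problem}
Let $G$ be a linear algebraic group over a field $k$, acting on an algebraic space $X$. The bar construction $X^\bullet_G$ is the \v{C}ech nerve $[n]\mapsto G^n\times X$ of $X\to[X/G]$. Put $K'(X^\bullet_G)=\holim_n K'(G^n\times X)$, and let $I_G$ be the augmentation ideal of the representation ring $R(G)$. Pull-back induces a map out of the derived completion
\begin{equation}\label{eqn:theta}
\theta_X\colon K'_G(X)^\wedge_{I_G}\longrightarrow K'(X^\bullet_G).
\end{equation}
Thomason's completion problem \cite[\S~0]{Th86} asks whether this is a weak equivalence.

The main theorem of Krishna and Nath \cite[Thm.~1.1]{KN} gives a positive answer in three cases: integrally for special $G$, rationally for all $G$, and for Bott-inverted $K'$-theory with finite coefficients when $k$ contains all roots of unity. Since Galois descent fails in $K$-theory, they do not expect an integral theorem for non-special groups \cite[Rem.~1.2(1)]{KN}. We show that over a perfect field, the only obstruction is the component group $\Gamma=G/G^0$.

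\begin{thm}\label{thm:Main-0}
Assume that $k$ is perfect or that $G^0$ is reductive. Then $\theta_X$ is a weak equivalence for every algebraic space $X$ with $G$-action if and only if $G$ is connected.
\end{thm}

This covers $PGL_n$, $SO_n$, $\mathrm{Spin}_n$, the exceptional groups and all tori. For comparison, the special semisimple groups over an algebraically closed field are just the products of groups $SL_n$ and $Sp_{2n}$. As an application, we get the following extension of \cite[Cor.~1.3(2)]{KN}.

\begin{cor}\label{cor:Main}
Let $G$ be a connected group as in Theorem~\ref{thm:Main-0}. Let $f\colon X\to Y$ be a $G$-equivariant map of smooth $k$-schemes whose underlying map is an $\A^1$-weak equivalence. Then $f^*\colon K_G(Y)^\wedge_{I_G}\to K_G(X)^\wedge_{I_G}$ is a weak equivalence.
\end{cor}

\subsection{Coefficients and individual actions}\label{sec:Coeff}
A field is called $C_1$ if every hypersurface of degree $1\le d\le n$ in $\P^n$ over it has a rational point. We call $G$ \emph{$C_1$-special} if $H^1(F,G)=1$ for every $C_1$-field $F\supset k$. Special groups have this property. So do connected reductive groups, and connected groups over perfect fields (Lemma~\ref{lem:Examples}).

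Let $p$ be the characteristic exponent of $k$, and let $|\Gamma|$ be the order of the finite \'etale group $\Gamma$. For a subring $\Lambda\subset\Q$, consider the condition
\begin{equation}\label{eqn:Hyp}
G^0 \text{ is $C_1$-special, \ or \ } p\in\Lambda^\times. \tag{$*$}
\end{equation}
It is automatic if $k$ is perfect. Theorem~\ref{thm:Main-0} is a special case of the next result.

\begin{thm}\label{thm:Main-1}
Assume \eqref{eqn:Hyp}, and consider $\theta_X\colon K'_G(X,\Lambda)^\wedge_{I_G}\to K'(X^\bullet_G,\Lambda)$.
\begin{enumerate}
\item This map is a weak equivalence for all $X$ if and only if $|\Gamma|\in\Lambda^\times$.
\item Let $\Gamma$ be constant and $X$ regular. Then $\theta_X$ is a weak equivalence if and only if the stabilizer in $\Gamma$ of each connected component of $X$ has order invertible in $\Lambda$. Otherwise, $K'(X^\bullet_G,\Lambda)$ has nonzero homotopy groups in infinitely many negative degrees.
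\end{enumerate}
The `only if' assertions hold without \eqref{eqn:Hyp}.
\end{thm}

\subsection{Results for disconnected groups}
The next theorem describes what remains true when $|\Gamma|$ is not inverted. Its last item removes the hypothesis on roots of unity from \cite[Thm.~1.1(3)]{KN}.

\begin{thm}\label{thm:Main-2}
Let $X$ be an algebraic space with $G$-action.
\begin{enumerate}
\item If $G^0$ is $C_1$-special, then $K'(X^\bullet_G)\simeq\holim_b K'_G(\Gamma^{b+1}\times X)^\wedge_{I_G}$. For constant $\Gamma$, this is the homotopy fixed point spectrum $(K'_{G^0}(X)^\wedge_{I_G})^{h\Gamma}$.
\item If $k$ is perfect and has finite virtual cohomological dimension, then the integral map $\theta_X$ is an isomorphism on $\pi_i$ for all $i\gg0$.
\item For any $k$, any $G$ and any positive integer $m$ invertible in $k$, the map $\theta_X$ is a weak equivalence for the theory $K'(-,\Z/m)[\beta^{-1}]$.
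\end{enumerate}
\end{thm}

\subsection{Uniform completion over arbitrary fields}
Our proof gives bounds that do not depend on $X$. In this form, its hypothesis is optimal over every field. Let $\mathrm{Fil}^N(X)$ be the kernel of the map from $\pi_0K'_G(X)$ to $\pi_0\Tot_NK'(G^\bullet\times X)$. It consists of the classes that vanish on the $N$-skeleton of the bar construction.

\begin{thm}\label{thm:Main-3}
A linear algebraic group $G$ over any field is $C_1$-special if and only if there is an integer $N$ such that $\mathrm{Fil}^N(X)\subset I_G\cdot\pi_0K'_G(X)$ for all $X$.
\end{thm}

Theorem~\ref{thm:Uniform} adds an equivalent statement about towers of spectra.

\subsection{Future direction}
One case of Thomason's problem is not decided here. Over an imperfect field, a connected group need not be $C_1$-special (Example~\ref{exm:Wound}). For such a group, $\theta_X$ is a weak equivalence with $\Z[1/p]$-coefficients, and the uniform integral statement is false. We do not know whether the integral map $\theta_X$ can fail to be a weak equivalence for a single $X$.

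\subsection{Layout of the paper}
We do not compare the bar and Borel constructions. In \S~\ref{sec:Tower}, we reduce the problem to descent along a $G$-torsor. The reduction is a spectrum level form of Merkurjev's comparison of equivariant and ordinary $K'$-theory for $GL_r$ \cite{Me}.

In \S~\ref{sec:Conn}, we prove this descent. A hypersurface of degree at most $n$ in $\P^n$ has $\chi(\sO)=1$, so pulling back to it is split injective. Thomason \cite[Thm.~1.13]{Th88} used flag varieties in this way, and the passage from transfers to nilpotent towers is in the spirit of \cite{CMNN}. If finitely many such pull-backs could never trivialize a torsor, then a tower of fields would produce a nontrivial torsor over a $C_1$-field. Towers of this kind go back to Merkurjev; see \cite{CT} for a related use.

In \S~\ref{sec:Disc}, we prove Theorem~\ref{thm:Main-2} and complete the proof of Theorem~\ref{thm:Main-1}. The negative results use the Quillen--Lichtenbaum theorem for $\Z$. In \S~\ref{sec:Unif}, we prove Theorem~\ref{thm:Main-3} by means of the greatest common divisor of Euler characteristics, an invariant studied in \cite{ELW}. The `if' part of that theorem uses a preprint of Lourdeaux and Zidani \cite{LZ}. The other results above do not depend on it.

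\subsection{Notations}
Linear algebraic groups are smooth and affine. A \emph{$G$-space} is a separated algebraic space of finite type over $k$ with a $G$-action. We write $K'_G(X)$ for the $K$-theory of coherent sheaves on $[X/G]$, and $K_G(X)$ for that of perfect complexes.

For a spectrum $M$, we put $K'_G(X,M)=K'_G(X)\wedge M$ and $K'(X^\bullet_G,M)=\holim_n(K'(G^n\times X)\wedge M)$. Coefficients in $\Lambda\subset\Q$ correspond to the localized sphere $\Sph_\Lambda$. We call $M$ \emph{$\Lambda$-local} if its homotopy groups are $\Lambda$-modules. The Bott-inverted theory mod $\ell^\nu$ corresponds to $M=\Sph/\ell^\nu[v^{-1}]$, where $v$ is an Adams self-map \cite[\S~A.14]{Th85}. For general $m$, we take the sum over its prime power factors.

If $x$ acts on a module spectrum $N$, then $N/x$ is the cofiber of $x$, and $N/(x_1,\dots,x_s)$ is the iterated cofiber.

\section{The descent tower}\label{sec:Tower}
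In this section, we attach a tower of spectra to a $G$-space and use it to reduce the completion problem to free actions. We fix $k$, $G$ and a coefficient spectrum $M$.

\subsection{Definition and formal properties}
Let $G$ act on itself by left translation, and diagonally on products. The \v{C}ech nerve of the projection $G\times X\to X$ is the simplicial $G$-space $G^{\bullet+1}\times X$. Its quotient by $G$ is $X^\bullet_G$. Its structure maps have finite Tor-dimension. We set $\Phi_0(X)=K'_G(X,M)$ and
\[
\Phi_n(X)=\fib\big(K'_G(X,M)\to\Tot_{n-1}K'_G(G^{\bullet+1}\times X,M)\big),\qquad n\ge1.
\]
Thus $\Phi_\infty(X):=\holim_n\Phi_n(X)$ is the fiber of $K'_G(X,M)\to K'(X^\bullet_G,M)$.

By \cite[Lem.~1.2.4.17]{HA}, $\Phi_n(X)$ is the total fiber of the cube $T\mapsto K'_G(G^T\times X,M)$, where $T$ runs over the subsets of $\{1,\dots,n\}$. Viewing an $(n+1)$-cube as a map of $n$-cubes, we get a fiber sequence
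\begin{equation}\label{eqn:Cube}
\Phi_{n+1}(X)\to\Phi_n(X)\to\Phi_n(G\times X).
\end{equation}
The first map is the transition map of the tower and the second is pull-back.

\begin{lem}\label{lem:Formal}
$\Phi_\bullet(X)$ is a tower of $K_G(X)$-modules. The following hold for towers of $K(BG)$-modules.
\begin{enumerate}
\item A $G$-map of finite Tor-dimension induces a pull-back. A proper $G$-map induces a push-forward, which commutes with flat base change.
\item For a $G$-stable closed subspace $Z\subset X$, there is a fiber sequence $\Phi_\bullet(Z)\to\Phi_\bullet(X)\to\Phi_\bullet(X\setminus Z)$.
\item Pull-back to an equivariant vector bundle is a weak equivalence.
\item If $f\colon X'\to X$ is proper and of finite Tor-dimension, then $f_*f^*$ is multiplication by $[Rf_*\sO_{X'}]\in\pi_0K_G(X)$.
\end{enumerate}
\end{lem}
\begin{proof}
For the single spectrum $K'_G(X)$, these are the basic theorems of equivariant $K'$-theory \cite{Th87}, \cite[\S~3]{Kh}. The maps come from $\mathrm{Perf}(BG)$-linear functors between the stable $\infty$-categories of bounded coherent complexes. The homotopies come from the base change and projection isomorphisms.

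The product over $k$ of a $G$-map $X'\to X$ with a simplicial operator $G^{m+1}\to G^{n+1}$ is a Tor-independent square. Hence these functors and isomorphisms extend to the augmented cosimplicial categories attached to $G^{\bullet+1}\times X\to X$. Now apply $K$-theory, smash with $M$, and take the finite limits that define $\Phi_n$.
\end{proof}

\subsection{Reduction to free actions}
Fix a closed embedding $G\subset GL(V)=GL_r$, and let $G$ act on $GL_r$ by left translation. For $1\le j\le r$, define $a_{ij}$ and $x_j$ in $R(G)$ by
\[
\sum_i a_{ij}t^i=(1+t)^{1-j}\sum_i[\wedge^iV^\vee]t^i,\qquad x_j=\sum_{i=0}^{r-j+1}(-1)^ia_{ij}.
\]
Since $a_{ij}$ has rank $\binom{r-j+1}{i}$, we have $x_j\in I_G$. Write $\bx=(x_1,\dots,x_r)$.

\begin{lem}\label{lem:Koszul}
There is a weak equivalence $\Phi_\bullet(X)/\bx\simeq\Phi_\bullet(X\times GL_r)$ of towers of $K(BG)$-modules.
\end{lem}
\begin{proof}
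Let $\St_j\subset V^j$ be the variety of linearly independent $j$-tuples, so that $\St_0=\Spec k$ and $\St_r=GL_r$. Put $X_j=X\times\St_j$. On $X_{j-1}$, there is a tautological exact sequence of equivariant bundles
\[
0\to\sO^{j-1}\to V\otimes\sO\to\sQ\to0,
\]
where the action on $\sO^{j-1}$ is trivial. It gives a closed immersion $\iota\colon X_{j-1}\times\A^{j-1}\to X_{j-1}\times V$ with complement $X_j$.

This immersion is the zero locus of a regular section of the pull-back of $\sQ$. The Koszul complex shows that $[\iota_*\sO]=\sum(-1)^i[\wedge^i\sQ^\vee]=x_j$. By Lemma~\ref{lem:Formal}(3), the towers of the source and target of $\iota$ are both identified with $\Phi_\bullet(X_{j-1})$, and $\iota^*$ with the identity. By (4), $\iota_*$ is then multiplication by $x_j$. So (2) gives $\Phi_\bullet(X_j)\simeq\Phi_\bullet(X_{j-1})/x_j$, and we conclude by induction on $j$.
\end{proof}

The ideal $I_G$ is the radical of a finitely generated ideal (\cite[Cor.~6.1]{EG}; see \cite[Lem.~2.5]{KN}). Extend $\bx$ to a system of generators $x_1,\dots,x_s$ of such an ideal. By \cite[\S~7.3]{SAG}, the derived completion of a $K(BG)$-module $N$ is
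\begin{equation}\label{eqn:Compl}
N^\wedge_{I_G}=\holim_m N/(x_1^m,\dots,x_s^m).
\end{equation}

For $n\ge0$, the ring $K(BG)$ acts on $K'_G(G^{n+1}\times X,M)$ through $K_G(G)\simeq K(k)$, where $I_G$ maps to zero. These modules are therefore complete, and so is their limit $K'(X^\bullet_G,M)$. This defines $\theta_X$ with coefficients in $M$, and shows that its fiber is $\Phi_\infty(X)^\wedge_{I_G}$.

\begin{cor}\label{cor:Reduction}
If $\Phi_\infty(X\times GL_r)$ is contractible, then $\theta_X$ is a weak equivalence. If it is bounded above, then so is the fiber of $\theta_X$.
\end{cor}
\begin{proof}
Take $N=\Phi_\infty(X)$ in \eqref{eqn:Compl}. Each term of the limit is a finite iterated extension of copies of $N/(x_1,\dots,x_s)$. By Lemma~\ref{lem:Koszul}, this spectrum is $\Phi_\infty(X\times GL_r)/(x_{r+1},\dots,x_s)$. Extensions and homotopy limits preserve contractibility and upper bounds.
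\end{proof}

\section{Thomason's problem for connected groups}\label{sec:Conn}
The goal of this section is to prove the positive assertions of Theorem~\ref{thm:Main-1}. We fix a subring $\Lambda\subset\Q$. The base of a torsor will always be a separated Noetherian scheme over $k$, not necessarily of finite type.

\subsection{Torsors over $C_1$-fields}
Algebraic extensions of a $C_1$-field are $C_1$ and have trivial Brauer group \cite[II.3.2]{SeCG}. Steinberg's theorem \cite[Thm.~1.9]{St} implies that $H^1(F,H)=1$ for every connected linear algebraic group $H$ over a perfect $C_1$-field $F$. By Borel and Springer \cite[8.6]{BS}, the field need not be perfect if $H$ is reductive.

\begin{lem}\label{lem:Examples}
A connected group $G$ is $C_1$-special if it is reductive or if $k$ is perfect.
\end{lem}
\begin{proof}
The reductive case was just recalled. If $k$ is perfect, then $G$ is an extension of a connected reductive group by a split unipotent group. Both have trivial $H^1$ over a $C_1$-field, and hence so does $G$.
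\end{proof}

\begin{lem}\label{lem:Fields}
Let $F$ be a field and $\sP$ a property of field extensions of $F$. Assume the following.
\begin{enumerate}
\item $F$ has $\sP$, and $\sP$ passes to unions of nonempty chains of fields.
\item If $L$ has $\sP$ and $\Sigma\subset\P^n_L$ is a hypersurface of degree $1\le d\le n$, then the residue field of some (not necessarily closed) point of $\Sigma$ has $\sP$.
\end{enumerate}
Then some $C_1$-field containing $F$ has $\sP$.
\end{lem}
\begin{proof}
Let $L$ have $\sP$, and well-order the set $\{\Sigma_\alpha\}$ of hypersurfaces over $L$ as in (2). Starting from $L_0=L$, let $L_{\alpha+1}$ be a residue field of $(\Sigma_\alpha)_{L_\alpha}$ that has $\sP$, and take unions at limit ordinals. The union $L^+$ of this chain has $\sP$, and every $\Sigma_\alpha$ has an $L^+$-point. The union of $F\subset F^+\subset F^{++}\subset\cdots$ is the required field.
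\end{proof}

\subsection{Splittable torsors}
We call a morphism $f\colon S'\to S$ \emph{elementary} in the following two cases.
\begin{enumerate}
\item[(a)] $S'\subset\P^n_S$ is the zero scheme of a form of degree $1\le d\le n$ whose coefficients have no common zero on $S$.
\item[(b)] $f$ is finite and $f_*\sO_{S'}$ is free of rank invertible in $\Lambda$.
\end{enumerate}
In both cases, $f$ is flat and proper, and $Rf_*\sO_{S'}\simeq\sO_S^e$ with $e\in\Lambda^\times$. Indeed, in case (a), $S'$ is a relative effective Cartier divisor and $\sO(-d)$ has vanishing derived direct image, so $e=1$. These properties persist after any base change.

\begin{defn}\label{defn:Split}
The \emph{$\Lambda$-splittable} torsors form the smallest class of $G$-torsors $E\to S$ with the following properties.
\begin{enumerate}
\item[(S1)] It contains all trivial torsors, including the one over the empty scheme.
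\item[(S2)] It contains $E$ if it contains $E_Z$ and $E_{S\setminus Z}$ for some closed subscheme $Z\subset S$.
\item[(S3)] It contains $E$ if it contains $E_{S'}$ for some elementary $S'\to S$.
\end{enumerate}
\end{defn}

A splittable torsor is obtained by finitely many applications of these rules, so we can argue by induction on their number. For instance, a $G$-torsor induced from a splittable torsor under a subgroup is splittable.

\begin{lem}\label{lem:Limit}
Let $S=\varprojlim S_i$ be a filtered limit with affine transition maps, where $S$ and the $S_i$ are separated and Noetherian. Let $E$ be a $G$-torsor over $S_0$. If $E_S$ is $\Lambda$-splittable, then so is $E_{S_i}$ for all large $i$.
\end{lem}
\begin{proof}
We use induction on the construction of $E_S$, together with \cite[\S~8]{EGA}. In case (S1), a section of $E_S$ is defined over some $S_i$. In case (S2), $Z$ is the pull-back of a closed subscheme $Z_i\subset S_i$. The induction hypothesis then applies to $Z=\varprojlim Z_j$ and $S\setminus Z=\varprojlim(S_j\setminus Z_j)$. In case (S3), the map $S'\to S$ is the pull-back of an elementary map $S'_i\to S_i$, and the induction hypothesis applies to $S'=\varprojlim S'_j$.
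\end{proof}

\begin{lem}\label{lem:Points}
A torsor $E\to S$ is $\Lambda$-splittable if it is so over every residue field of $S$.
\end{lem}
\begin{proof}
By Noetherian induction, we may assume that $S\ne\emptyset$ and that $E$ is splittable over every proper closed subscheme. If $S$ is not reduced, apply (S2) with $Z=S_{\rm red}$. If $S$ is reduced, then the spectrum of the residue field at a generic point is the limit of the affine open neighborhoods of that point. By Lemma~\ref{lem:Limit}, $E$ is splittable over one of them, and (S2) applies again.
\end{proof}

\begin{prop}\label{prop:All-split}
Every $G$-torsor is $\Lambda$-splittable in each of the following cases.
\begin{enumerate}
\item $G$ is $C_1$-special.
\item $|\Gamma|\in\Lambda^\times$ and \eqref{eqn:Hyp} holds.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{lem:Points}, there is a non-splittable torsor $E$ over a field $F$. Say that $L\supset F$ has $\sP$ if $E_L$ is not splittable. Condition (1) of Lemma~\ref{lem:Fields} follows from Lemma~\ref{lem:Limit}. Condition (2) follows from Lemma~\ref{lem:Points} and (S3). We may therefore assume that $F$ is $C_1$. In case (1), this is already a contradiction.

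In case (2), the map $G^0\backslash E\to\Spec F$ is finite of degree $|\Gamma|$, hence elementary. So it suffices to show that $E_L$ is splittable for each residue field $L$ of $G^0\backslash E$. The field $L$ is $C_1$, and $E_L$ is induced from a $G^0$-torsor. If $G^0$ is $C_1$-special, this torsor is trivial. In any case, Steinberg's theorem over the perfect closure of $L$ shows that it becomes trivial over a finite purely inseparable extension of $L$. Such an extension is elementary if $p\in\Lambda^\times$. Thus $E$ is splittable, a contradiction.
\end{proof}

\subsection{Main result for connected groups}
We now assume that $M$ is $\Lambda$-local.

\begin{prop}\label{prop:Nilp}
Let $E\to S$ be a $\Lambda$-splittable $G$-torsor with $S$ of finite type over $k$. There is an integer $N$ with the following property. For every $G$-space $X$ admitting a $G$-map to $E$ and every $n\ge0$, the map $\pi_*\Phi_{n+N}(X)\to\pi_*\Phi_n(X)$ is zero.
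\end{prop}
\begin{proof}
We use induction on the construction of $E$. All schemes that occur in it are of finite type over $k$.

In case (S1), there is a $G$-map $X\to G$. Its graph is an equivariant section of the smooth projection $G\times X\to X$, hence a regular immersion. So $\Phi_n(X)\to\Phi_n(G\times X)$ is split injective. By \eqref{eqn:Cube}, we can take $N=1$.

In case (S2), let $U=S\setminus Z$, and let $N_Z$ and $N_U$ be the integers for $E_Z$ and $E_U$. Let $X_Z$ and $X_U$ be the preimages of $Z$ and $U$ in $X$. Take a class in $\pi_*\Phi_{n+N_Z+N_U}(X)$. Its image in $\pi_*\Phi_{n+N_Z}(X)$ vanishes on $X_U$, so it comes from $\pi_*\Phi_{n+N_Z}(X_Z)$ by Lemma~\ref{lem:Formal}(2). Hence it vanishes in $\pi_*\Phi_n(X)$. We can take $N=N_Z+N_U$.

In case (S3), put $X'=X\times_SS'$, and let $f\colon X'\to X$ be the projection. The map $[X'/G]\to[X/G]$ is a base change of $S'\to S$. Thus $[Rf_*\sO_{X'}]$ is an integer $e\in\Lambda^\times$. By Lemma~\ref{lem:Formal}(4), $f^*$ is injective on $\pi_*\Phi_n$. Since $X'$ maps to $E_{S'}$, the integer for $E_{S'}$ works for $E$.
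\end{proof}

\begin{thm}\label{thm:Positive}
Assume \eqref{eqn:Hyp}, and let $M$ be $\Lambda$-local. Let $G^0\subset H\subset G$ be a subgroup with $|H/G^0|\in\Lambda^\times$. Let $X$ be a $G$-space admitting a $G$-map to $G/H$. Then $\Phi_\infty(X\times GL_r)$ is contractible and $\theta_X$ is a weak equivalence.
\end{thm}
\begin{proof}
The $H$-torsor $GL_r\to H\backslash GL_r$ is splittable by Proposition~\ref{prop:All-split}(2). Hence so is the induced $G$-torsor $E=G\times^HGL_r\cong G/H\times GL_r$. The space $X\times GL_r$ maps to $E$. By Proposition~\ref{prop:Nilp}, the towers $\pi_i\Phi_\bullet(X\times GL_r)$ are pro-zero. The Milnor sequence gives the first assertion, and Corollary~\ref{cor:Reduction} gives the second.
\end{proof}

\begin{proof}[Proof of the `if' parts of Theorems~\ref{thm:Main-0} and~\ref{thm:Main-1}]
For Theorem~\ref{thm:Main-1}(1), take $H=G$. With Lemma~\ref{lem:Examples}, this also gives the assertion of Theorem~\ref{thm:Main-0}.

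For Theorem~\ref{thm:Main-1}(2), the components of $G$ are geometrically connected, so $\pi_0(G\times X)=\Gamma\times\pi_0(X)$. Hence $\Gamma$ acts on the finite set $\pi_0(X)$, and $X\to\pi_0(X)$ is a $G$-map. We may treat each orbit separately. Then $\pi_0(X)=G/H$, where $H/G^0$ is the stabilizer of a component, and Theorem~\ref{thm:Positive} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
We argue as in \cite{KN}. Each map $G^n\times X\to G^n\times Y$ is an $\A^1$-weak equivalence of smooth schemes, so it induces a weak equivalence on $K$-theory \cite{MV}. Pass to the limit over $n$ and apply Theorem~\ref{thm:Main-0}.
\end{proof}

\section{Thomason's problem for other groups}\label{sec:Disc}
In this section, we first show that the problem for a disconnected group reduces to descent along a finite \'etale map. We then show that it has a negative answer at each prime dividing $|\Gamma|$.

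\subsection{Reduction to finite \'etale descent}
We shall use two known theorems.
\begin{enumerate}
\item[(A)] For any prime, $L_{T(1)}K$ satisfies descent along finite faithfully flat maps of commutative rings \cite[\S~1.1]{CMNN}. Here $L_{T(1)}$ is the localization at $\Sph/\ell[v^{-1}]$.
\item[(B)] Let $Y$ be a Noetherian scheme of finite dimension and $\ell$ a prime. For a residue field $F$ of $Y$, let $d_F$ be its virtual mod $\ell$ cohomological dimension if $\mathrm{char}(F)\ne\ell$, and $1+\dim_F\Omega^1_{F/F^\ell}$ otherwise. Then the map from $K(Y)$ to the \'etale sheafification $K^{\rm et}(Y)$ is an $\ell$-local isomorphism on $\pi_i$ for $i\ge\max(\sup_Fd_F-2,0)$ \cite[Thm.~1.2]{CM}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
In items (1) and (2), take $\Lambda=\Z$ and $M=\Sph$. In item (3), we may assume $m=\ell^\nu$, and we take $\Lambda=\Z_{(\ell)}$ and $M=\Sph/\ell^\nu[v^{-1}]$. In each case, \eqref{eqn:Hyp} holds and $M$ is $\Lambda$-local. Consider the pull-back maps
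\begin{equation}\label{eqn:Double}
\holim_bK'_G(\Gamma^{b+1}\times X,M)^\wedge_{I_G}\to\holim_{a,b}K'_G(G^{a+1}\times\Gamma^{b+1}\times X,M)\leftarrow K'(X^\bullet_G,M).
\end{equation}
They are compatible with the maps from $K'_G(X,M)$.

The first map is a weak equivalence by Theorem~\ref{thm:Positive} with $H=G^0$, since each $\Gamma^{b+1}\times X$ maps to $G/G^0$. For $a\ge0$, the projection $G^{a+1}\times\Gamma\times X\to G^{a+1}\times X$ has an equivariant section, given by $G\to\Gamma$. Its \v{C}ech nerve is therefore split, so the second map is also a weak equivalence. This proves the formula in (1). If $\Gamma$ is constant, then $[(\Gamma^{\bullet+1}\times X)/G]$ is the bar construction for its action on $[X/G^0]$. This gives the second assertion of (1).

Now replace $X$ by $X\times GL_r$. By the first assertion of Theorem~\ref{thm:Positive}, the maps \eqref{eqn:Double} are then weak equivalences without the completion. Consider the finite \'etale cover of algebraic spaces
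\[
W=G^0\backslash(X\times GL_r)\longrightarrow Y=G\backslash(X\times GL_r),
\]
with \v{C}ech nerve $W_\bullet$. We have shown that
\begin{equation}\label{eqn:Etale}
\Phi_\infty(X\times GL_r)\simeq\fib\big(K'(Y,M)\to\holim_bK'(W_b,M)\big).
\end{equation}
By Corollary~\ref{cor:Reduction}, it suffices to show that this fiber is bounded above in case (2) and contractible in case (3).

We do so for any finite \'etale cover $W\to Y$ of finite type over $k$. The space $Y$ has a finite filtration by closed subspaces whose reduced strata are regular affine schemes. By localization, we may assume that $Y$ is such a scheme. Then $K'=K$ on $Y$ and on each $W_b$.

In case (3), we have $K(-)\wedge M\simeq L_{T(1)}K(-)/\ell^\nu$, so the fiber vanishes by (A). In case (2), the numbers $d_F$ for $Y$ and all $W_b$ are at most $\mathrm{vcd}(k)+\dim Y+1$, for all $\ell$. By (B), the fibers of $K\to K^{\rm et}$ on these schemes have a common upper bound. Since $K^{\rm et}$ satisfies descent along $W\to Y$, the fiber in \eqref{eqn:Etale} is bounded above.
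\end{proof}

\subsection{Negative $K$-groups of the bar construction}
Fix a prime $\ell$. Let $\V$ be the cofiber of the Adams self-map of $\Sph/\ell$ \cite{Ad}. It is a finite connective spectrum with $\pi_0\V=\F_\ell$ and $KU\wedge\V=0$.

\begin{lem}\label{lem:Bounded}
The spectrum $D=K(\Z)\wedge\V$ is bounded above.
\end{lem}
\begin{proof}
Let $L_1$ be the localization at $KU$. The Quillen--Lichtenbaum theorem says that $K(\Z[1/\ell])/\ell\to L_1K(\Z[1/\ell])/\ell$ is an isomorphism on homotopy groups in large degrees. (See \cite[Thms.~1.1, 1.2]{CM}; the terms involving $TC$ vanish mod $\ell$ here.) The same then holds with $\V$ in place of $\Sph/\ell$, and in that case the target is zero. So $K(\Z[1/\ell])\wedge\V$ is bounded above. We conclude by the localization sequence and Quillen's computation $K(\F_\ell)/\ell\simeq H\F_\ell$.
\end{proof}

The next argument is standard.

\begin{lem}\label{lem:Lift}
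Let $Q$ be a finite group of order divisible by $\ell$, and let $d\ge0$. The canonical map $(\tau_{\le d}\Sph)^n(BQ)\to H^n(BQ,\F_\ell)$ is nonzero for infinitely many $n>0$.
\end{lem}
\begin{proof}
Let $C\subset Q$ have order $\ell$, and put $j=(\ell-1)|Q|/\ell$. Let $u\in H^{2j}(BQ,\Z)$ be the $j$-th Chern class of the regular complex representation. Its restriction to $C$ is $\pm t^j$, where $t$ generates $H^2(BC,\Z)$. Hence all powers of $u$ are nonzero mod $\ell$.

Choose $e\ge1$ that kills the finite groups $\pi_1\Sph,\dots,\pi_d\Sph$. The Atiyah--Hirzebruch spectral sequence for $(\tau_{\le d}\Sph)^*(BQ)$ is multiplicative and has at most $d+1$ nonzero rows. If a class $y$ of even degree in the row of $\pi_0$ survives to the $i$-th page, then $d_i(y^e)=ey^{e-1}d_i(y)=0$. It follows that $u^{e^d}$ and all its powers are permanent cycles.
\end{proof}

\begin{prop}\label{prop:Negative}
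Let $G$ be arbitrary and let $X$ be a regular $G$-space. Let $B$ be the realization of the simplicial set $[n]\mapsto\pi_0(G^n\times X)$. Suppose that some component of $B$ is equivalent to $BQ$, for a finite group $Q$ with $|Q|\notin\Lambda^\times$. Then $K'(X^\bullet_G,\Lambda)$ is not bounded below.
\end{prop}
\begin{proof}
Choose a prime $\ell\notin\Lambda^\times$ dividing $|Q|$. Each $Y=G^n\times X$ is regular, so $K'(Y)=K(Y)$. Pull-back along $Y\to\coprod_{\pi_0(Y)}\Spec\Z$ and the rank give maps
\[
K(\Z)^{\pi_0(Y)}\to K(Y,\Lambda)\to(H\Lambda)^{\pi_0(Y)},
\]
natural in $Y$. Smash them with $\V$, compose with the truncation $H\Lambda\wedge\V\to H\F_\ell$, and take the limit over $n$. Since $\V$ is finite, we obtain maps
\begin{equation}\label{eqn:Sandwich}
D^B\to K'(X^\bullet_G,\Lambda)\wedge\V\to(H\F_\ell)^B.
\end{equation}
Their composite is induced by the truncation $D\to H\F_\ell$.

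By Lemma~\ref{lem:Bounded}, the generator $\Sph\to D$ of $\pi_0D=\F_\ell$ factors through some $\tau_{\le d}\Sph$. By Lemma~\ref{lem:Lift}, the composite \eqref{eqn:Sandwich} is then nonzero on $\pi_{-n}$ for infinitely many $n>0$. So the middle term is not bounded below. As $\V$ is connective, neither is $K'(X^\bullet_G,\Lambda)$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:Main-0} and~\ref{thm:Main-1}]
The spectrum $K'_G(X,\Lambda)$ is connective, so its completion is bounded below by \eqref{eqn:Compl}. Thus $\theta_X$ is not a weak equivalence in the situation of Proposition~\ref{prop:Negative}.

If $\Gamma$ is constant, then $\pi_0(G^n\times X)=\Gamma^n\times\pi_0(X)$. The components of $B$ are then the classifying spaces of the stabilizers of the components of $X$. This completes Theorem~\ref{thm:Main-1}(2).

In general, choose a finite separable extension $k'/k$ over which $\Gamma$ is constant. Take $X=\Spec k'$ with the trivial action. Then $B$ is the classifying space of $\Gamma(k')$, a group of order $|\Gamma|$. This completes Theorem~\ref{thm:Main-1}(1), and hence Theorem~\ref{thm:Main-0}. We have not used \eqref{eqn:Hyp}.
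\end{proof}

\section{Uniform completion over arbitrary fields}\label{sec:Unif}
The goal of this section is to prove Theorem~\ref{thm:Main-3}. We take $M=\Sph$.

\subsection{An obstruction to uniformity}
Given positive integers $w_1,\dots,w_n$, let $\bP=\Proj k[z,y_1,\dots,y_n]$, where $\deg z=1$ and $\deg y_i=w_i$. Let $o$ be the origin of the open subscheme $\A^n=\{z\ne0\}$. We call a proper scheme $Z$ over a field \emph{$\ell$-divisible} if $\ell$ divides $\chi(Z,\sF)$ for every coherent sheaf $\sF$. Such a scheme has no rational point.

\begin{defn}\label{defn:Obstr}
An \emph{obstruction} for $G$ consists of a field $F\supset k$, a $G$-torsor $E$ over $F$, a prime $\ell$, an $\ell$-divisible closed subscheme $Z$ of some $\bP_F$, and an $F$-morphism $\phi\colon E\to Z\cap\A^n_F$.
\end{defn}

\begin{prop}\label{prop:Obstr}
Suppose that $G$ admits an obstruction. Then for every $N$, there are a $G$-space $X_N$ and a class $\xi_N\in\pi_0K'_G(X_N)$ that lifts to $\pi_0\Phi_N(X_N)$ but does not lie in $I_G\cdot\pi_0K'_G(X_N)$.
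\end{prop}
\begin{proof}
Choose a finitely generated $k$-subalgebra of $F$, with spectrum $S$, over which $E$, $Z$ and $\phi$ are defined and $Z_S$ does not meet the section $o$. Put $Y=\bP_S\setminus Z_S$, with the trivial action. Let $Y^N$ be its $N$-fold fiber power over $S$, and put $X_N=E_S\times_SY^N$. The section $o$ gives closed immersions $o\colon X_N\to X_{N+1}$. Define $\xi_0=[\sO]$ and $\xi_{N+1}=o_*\xi_N$.

We first show that $\xi_N\notin I_G\cdot\pi_0K'_G(X_N)$. We have $\pi_0K'_G(X_N)=K'_0(Y^N)$. Flat pull-back sends $\xi_N$ to the class of a rational point in $K'_0(Y^N_F)$. The ideal $I_G$ acts on this group through $K_0(F)=\Z$, hence by zero. So it suffices to show that the class of a rational point is nonzero.

The complement of $Y^N_F$ in $(\bP_F)^N$ is the union of the preimages of $Z$ under the $N$ projections. Each preimage is $\ell$-divisible, as one sees by pushing forward to $Z$. By d\'evissage and localization, $\chi$ induces a homomorphism $K'_0(Y^N_F)\to\Z/\ell$. It sends a rational point to $1$, as required.

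We now lift $\xi_N$ by induction, the case $N=0$ being trivial. Let $\eta\in\pi_0\Phi_N(X_N)$ lift $\xi_N$. By \eqref{eqn:Cube}, we need to show that $o_*\eta$ pulls back to zero on $G\times X_{N+1}$. Put $T=G\times X_N$. By flat base change, it suffices to show that
\begin{equation}\label{eqn:Null}
o_*\colon\pi_0\Phi_N(T)\to\pi_0\Phi_N(T\times_SY)
\end{equation}
is zero.

The formula $(g,e,y)\mapsto\phi(g^{-1}e)$ defines a $G$-invariant $S$-morphism $\psi\colon T\to Z_S\cap\A^n_S$. Its coordinates $\psi_1,\dots,\psi_n$ have no common zero. We therefore have a proper $G$-map
\[
h\colon T\times\P^1\to T\times\bP,\qquad(\tau,[s:t])\mapsto\big(\tau,[s:t^{w_1}\psi_1(\tau):\dots:t^{w_n}\psi_n(\tau)]\big).
\]
Let $i_0$ and $i_1$ be the sections $[1:0]$ and $[1:1]$ of $\mathrm{pr}\colon T\times\P^1\to T$. By Lemma~\ref{lem:Formal}(4), both $i_{0*}$ and $i_{1*}$ equal $(1-[\sO(-1)])\,\mathrm{pr}^*$. Hence $(hi_0)_*=(hi_1)_*$. But $hi_0$ is the section $o$, while $hi_1$ factors through $T\times_SZ_S$. Restricting to the open subspace $T\times_SY$ shows that \eqref{eqn:Null} is zero.
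\end{proof}

\subsection{Groups that are not $C_1$-special}
We next construct an obstruction for every such group.

\begin{lem}\label{lem:Surj}
Let $H\to U$ be a surjection of connected linear algebraic groups over a $C_1$-field $F$, with $U$ unipotent. Then $H^1(F,H)\to H^1(F,U)$ is surjective.
\end{lem}
\begin{proof}
Let $T\subset H$ be a maximal torus, with centralizer $C$. Then $C\to U$ is surjective \cite[11.14]{Bo} and factors through the unipotent group $C/T$. Embed $C/T$ in a group of unitriangular matrices. The latter has a central series with quotients $\G_a$. Intersecting this series with the kernel of $C/T\to U$, we write $C\to U$ as a composite of central extensions. Their kernels are $T$ or closed subgroup schemes of $\G_a$.

It suffices to show that these kernels have trivial $H^2_{\rm fppf}(F,-)$. For a subgroup scheme of $\G_a$, this holds because the quotient is $\G_a$ or zero. For $T$, let $L/F$ be any finite Galois splitting field. The Galois module $L^\times$ is cohomologically trivial, and hence so is $T(L)=X_*(T)\otimes L^\times$ \cite[X.7, IX.5]{SeLF}.
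\end{proof}

Recall that a \emph{$p$-polynomial} is a linear combination of monomials $y_i^{p^j}$. Its \emph{principal part} is the sum of its leading terms in the separate variables. We shall use the following facts over an infinite field $F$ of characteristic $p>0$.
\begin{enumerate}
\item[(C)] The subgroup $H_t$ of a connected linear algebraic group $H$ generated by its tori is normal and unirational, and $H/H_t$ is unipotent \cite[A.2.11]{CGP}.
\item[(D)] Let $A$ be smooth, connected, affine, commutative and killed by $p$. Its quotient by its maximal split subgroup is the kernel of a $p$-polynomial $\G_a^n\to\G_a$ whose principal part has no nontrivial zero in $F^n$ \cite[B.1.7, B.1.13, B.3.4]{CGP}.
\item[(E)] Suppose that $[F:F^p]\le p$ and that all finite extensions of $F$ have trivial Brauer group. Then $H^1(F,H)=1$ for every unirational linear algebraic group $H$ \cite[Thm.~A]{LZ}.
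\end{enumerate}

\begin{lem}\label{lem:Quotient}
Let $G$ be connected and not $C_1$-special. Then $p>1$, and there are a field $F\supset k$ with $[F:F^p]=p$ and a surjection $G_F\to\Ker(P)$, where $P\in F[y_1,\dots,y_n]$ is a $p$-polynomial with the following properties.
\begin{enumerate}
\item Its principal part $P_0=\sum c_iy_i^{q_i}$ has no nontrivial zero in $F^n$.
\item If $q=\max q_i$, $w_i=q/q_i$ and $w=\sum w_i$, then $w<q$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a $C_1$-field $F$ with $H^1(F,G)\ne1$. It is imperfect by Steinberg's theorem. Applying the $C_1$ property to diagonal forms of degree $p$ gives $[F:F^p]=p$.

By (C) and (E), $G_F$ has a unipotent quotient with nontrivial $H^1$. Let $U$ be a unipotent quotient of least dimension such that $H^1(L,U)\ne1$ for some finite separable $L/F$. Let $A=U^{\rm ab}/pU^{\rm ab}$. We claim that $A$ also has nontrivial $H^1$ over a finite separable extension of $F$.

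Let $U_m$ be the last nontrivial term of the descending central series $U=U_1\supset U_2\supset\cdots$. Let $C=p^jU_m$, with $j$ maximal such that this is nontrivial. The $p^j$-th power of the $m$-fold commutator is a nontrivial morphism $U^m\to C$, and it is a homomorphism in each variable. Separable points are dense in $U$. Fixing $m-1$ of the variables suitably, we get a nonzero homomorphism $A_{F'}\to C_{F'}$ for some finite separable $F'/F$.

Its Weil restriction, followed by the trace, is a homomorphism $R_{F'/F}(A_{F'})\to C$. Over a separable closure, this is the sum of the conjugate homomorphisms on a product of copies of $A$, so it is nonzero. Its image $B$ is a nontrivial smooth connected central subgroup of $U$. By minimality, $H^1(L,U/B)=1$, and so $H^1(L,B)\ne0$. Lemma~\ref{lem:Surj} and Shapiro's lemma now give $H^1(L\otimes_FF',A)\ne0$. This proves the claim.

Replace $F$ by a factor of $L\otimes_FF'$, so that $H^1(F,A)\ne0$. This remains true after dividing $A$ by its maximal split subgroup. By (D), we then have $A=\Ker(P)$ with $P$ as in (1). Moreover, $F/P(F^n)=H^1(F,A)\ne0$.

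To prove (2), choose $a\in F\setminus F^p$. The form $\nu_i=\sum_{0\le j<w_i}a^jz_{ij}^{w_i}$ has no nontrivial zero over $F$. For $b\in F$, the polynomial $P(\nu_1,\dots,\nu_n)-b$ has degree $q$ in the $w$ variables $z_{ij}$. Its leading form $P_0(\nu_1,\dots,\nu_n)$ has no nontrivial zero. If $w\ge q$, its homogenization has a nontrivial zero because $F$ is $C_1$, and this zero is not at infinity. Then $P(F^n)=F$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Chi}
In the notation of Lemma~\ref{lem:Quotient}, let $b$ be an indeterminate. Let $Z\subset\bP_{F(b)}$ be defined by the weighted form $z^qP(y_1/z^{w_1},\dots,y_n/z^{w_n})-bz^q$. Then $Z$ is $p$-divisible.
\end{lem}
\begin{proof}
The coordinate ring of $Z\cap\A^n=\{P=b\}$ is a localization of $F[y_1,\dots,y_n]$, so its $K'_0$ is generated by $[\sO]$. Hence $K'_0(Z)$ is generated by $[\sO_Z]$ and the direct images of the sheaves $\sO_{Z'}$, where $Z'$ runs over the normalizations of the integral closed subschemes of $Z\cap\{z=0\}$.

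Let $L$ be the function field of such a $Z'$. The homogeneous fraction ring of the corresponding affine cone is $L[t^{\pm1}]$. Setting $t=1$ gives a nontrivial zero of $P_0$ over $L$.

Suppose that $L/F$ were separable. By spreading out to a smooth $F$-algebra and specializing, we would get a nontrivial zero $(y_i)$ of $P_0$ over a finite separable extension $L'/F$. For $\lambda\in L'$, the tuple $(\mathrm{Tr}_{L'/F}(\lambda^{w_i}y_i))_i$ is a zero of $P_0$ over $F$. It is nontrivial for some $\lambda$, because the $w_i$-th powers span $L'$ over $F$. This contradicts Lemma~\ref{lem:Quotient}(1).

So $L/F$ is inseparable. As $[F^{1/p}:F]=p$, it follows that $L\supset F^{1/p}$. The normal scheme $Z'$ is then a scheme over $F^{1/p}(b)$. Its Euler characteristic over $F(b)$ is therefore divisible by $p$.

It remains to consider $\chi(\sO_Z)=1-\chi(\bP,\sO(-q))$. The usual \v{C}ech computation gives $\chi(\bP,\sO(-q))=(-1)^nc$, where $c$ is the number of solutions of $m_0+\sum m_iw_i=q$ in positive integers. Since the $w_i$ are powers of $p$, we have
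\[
\frac t{1-t}\prod_{i=1}^n\frac{t^{w_i}}{1-t^{w_i}}\equiv\Big(\frac t{1-t}\Big)^{w+1}\pmod p.
\]
Comparing the coefficients of $t^q$ and using $w<q$, we get
\[
c\equiv\binom{q-1}{w}\equiv(-1)^w\equiv(-1)^n\pmod p.
\]
Thus $p$ divides $\chi(\sO_Z)$.
\end{proof}

\begin{prop}\label{prop:Exists}
A group that is not $C_1$-special admits an obstruction.
\end{prop}
\begin{proof}
Suppose first that $G$ is disconnected. Let $E\to\Spec F$ be the generic fiber of $GL_r\to G\backslash GL_r$. Since $E$ is connected, $Z=G^0\backslash E$ is the spectrum of a separable field extension of $F$ of degree $|\Gamma|$. It is $\ell$-divisible for any prime $\ell$ dividing $|\Gamma|$, and a primitive element embeds it in $\A^1_F\subset\P^1_F$.

Now let $G$ be connected, and take $F$, $P$ and $Z$ as in Lemma~\ref{lem:Chi}. Say that $L\supset F(b)$ has $\sP$ if $Z_L$ is $p$-divisible. A coherent sheaf over the union of a chain of fields is defined over a member of the chain. So condition (1) of Lemma~\ref{lem:Fields} holds.

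To check condition (2), let $L$ have $\sP$, and suppose that no residue field of the hypersurface $\Sigma$ has $\sP$. Let $\Sigma'\subset\Sigma$ be an integral closed subscheme. Choose a coherent sheaf on $Z_{L(\Sigma')}$ with Euler characteristic prime to $p$, and extend it to $Z_L\times_L\Sigma'$. Its push-forward to $K'_0(\Sigma')$ has generic rank prime to $p$. By induction on the dimension of supports, the push-forward $K'_0(Z_L\times_L\Sigma)\to K'_0(\Sigma)$ is surjective mod $p$. Since $\chi(\Sigma,\sO)=1$, the scheme $Z_L\times_L\Sigma$ is not $p$-divisible. This is impossible, as it is proper over $Z_L$.

By Lemma~\ref{lem:Fields}, $Z_L$ is $p$-divisible for some $C_1$-field $L\supset F(b)$. By Lemma~\ref{lem:Surj}, the $\Ker(P)$-torsor $Z_L\cap\A^n_L$ is induced from a $G$-torsor $E$ over $L$. The resulting map $E\to Z_L\cap\A^n_L$ is an obstruction.
\end{proof}

\subsection{Main result over arbitrary fields}
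The following statement contains Theorem~\ref{thm:Main-3}.

\begin{thm}\label{thm:Uniform}
For a linear algebraic group $G$ over any field, the following are equivalent.
\begin{enumerate}
\item $G$ is $C_1$-special.
\item There is an $N$ such that $\Phi_{n+N}(X)/\bx\to\Phi_n(X)/\bx$ is zero on all homotopy groups, for all $G$-spaces $X$ and all $n\ge0$.
\item There is an $N$ such that $\mathrm{Fil}^N(X)\subset I_G\cdot\pi_0K'_G(X)$ for all $G$-spaces $X$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). The torsor $GL_r\to G\backslash GL_r$ is $\Z$-splittable by Proposition~\ref{prop:All-split}(1). So (2) follows from Proposition~\ref{prop:Nilp} and Lemma~\ref{lem:Koszul}.

Assume (2). A class in $\mathrm{Fil}^N(X)$ lifts to $\pi_0\Phi_{N+1}(X)$, so it vanishes in $\pi_0(K'_G(X)/\bx)$. Since $K'_G(X)$ is connective, this group is the quotient of $\pi_0K'_G(X)$ by the multiples of $x_1,\dots,x_r\in I_G$. This gives (3).

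Finally, suppose that (1) fails. By Propositions~\ref{prop:Exists} and~\ref{prop:Obstr}, the class $\xi_{N+1}\in\mathrm{Fil}^N(X_{N+1})$ violates (3), for every $N$.
\end{proof}

\begin{exm}\label{exm:Wound}
Let $k$ be imperfect of characteristic $p\ge3$, and let $a\in k\setminus k^p$. Consider the smooth connected group $G=\{y^p=x+ax^p\}\subset\G_a^2$. Let $Z$ be the closure in $\P^2_{k(b)}$ of the torsor $y^p=x+ax^p+b$. As in Lemma~\ref{lem:Chi}, $K'_0(Z)$ is generated by $[\sO_Z]$ and the point at infinity. This point has degree $p$, and $\chi(\sO_Z)=1-\binom{p-1}{2}=p(3-p)/2$. Thus $G$ admits an obstruction. By Proposition~\ref{prop:Obstr} and Theorem~\ref{thm:Uniform}, it is not $C_1$-special.
\end{exm}

\end{document}
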